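\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}
\def\ch{\mathrm{ch}}\def\CS{\mathrm{CS}}\def\Gr{\mathrm{Gr}}
\def\id{\mathrm{id}}\def\pr{\mathrm{pr}}\def\pt{\mathrm{pt}}
\def\cB{\mathcal{B}}\def\cM{\mathcal{M}}\def\cR{\mathcal{R}}
\def\fd{\mathfrak{d}}\def\fg{\mathfrak{g}}\def\sv{\mathsf{v}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The Chern-Dold Character as a Chern-Weil Form]{The Chern-Dold Character as a Chern-Weil Form: Principal Bundles as Differential Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

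\begin{abstract}
Every connected CW complex is shown to be the classifying space of a regular Fr\'echet Lie group. For a generalized cohomology theory of finite type, the groups can be chosen so that addition is a Whitney sum of principal bundles and the Chern-Dold character is a strictly additive curvature form. As an application, the Hopkins-Singer differential cohomology groups are identified with groups of connections modulo Chern-Simons equivalence. This extends the theorem of Simons and Sullivan from $K$-theory to all such theories. The connection has to be accompanied by a Higgs field exactly when forms of odd degree occur.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a generalized cohomology theory with representing spaces $E_n$, and put $V=E^*(\pt)\otimes\R$. The Chern-Dold character
\[
\ch\colon E^n(M)\longrightarrow H^n(M;V)=\prod_i H^i(M;V^{n-i})
\]
compares $E$ with real cohomology. In $K$-theory it has a geometric description on cocycles. A cocycle is a principal bundle for a Lie group, addition comes from a homomorphism of structure groups, and $\ch$ is an additive polynomial in the curvature. For general $E$, Hopkins and Singer \cite{HS} use maps $M\to E_n$ as cocycles, and Upmeier \cite{Up} has lifted $\ch$ to a monoidal functor on these.

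We shall see that the geometric description is available in general. First of all, there are enough Lie groups:

\begin{theorem}\label{thm:groups}
Every connected CW complex $X$ is homotopy equivalent to the classifying space of a regular Fr\'echet Lie group $G$. Smooth principal $G$-bundles over a manifold $M$ are classified by $[M,X]$. For countable complexes, either of the following can be arranged in addition.
\begin{enumerate}
\item Given countably many complexes $X_i$ and countably many maps $X_a\times X_b\to X_i$, each map is induced, up to homotopy, by a smooth homomorphism $G_a\times G_b\to G_i$.
\item A given real vector bundle of rank $r$ over $X$ comes from a smooth representation $G\to O(r)$, and countably many given real cohomology classes of positive even degree are Chern-Weil classes of continuous invariant polynomials.
\end{enumerate}
\end{theorem}

Thus there are Lie groups of homotopy type $K(\Z,m)$ for all $m$. Every connected cover of $\mathrm{Spin}(r)$, such as the Fivebrane group \cite{SSS}, is a Lie group with a smooth homomorphism to $\mathrm{Spin}(r)$. The groups are constructed in Section~\ref{sec:path} and the homomorphisms in Section~\ref{sec:thick}. The proof is completed in Section~\ref{ssec:proof1}.

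\smallskip
Our application (Section~\ref{sec:appl}) concerns the Hopkins-Singer group $\hat E^n(M)$. Write $\hat E^n(M)_0$ for the classes of rank zero, whose underlying map $M\to E_n$ lands in the identity component. On a connected manifold, every class is the sum of such a class and one pulled back from a point. By a \emph{gauge field} we mean a principal $G$-bundle with a connection and with Higgs fields, which are sections of certain associated affine bundles (Definition~\ref{def:gauge}). Two gauge fields are \emph{equivalent} if, for some isomorphism of the bundles, their relative Chern-Simons form is exact.

\begin{theorem}\label{thm:diff}
Suppose that $E^m(\pt)$ is countable and of finite rank for all $m<n$. There are a regular Fr\'echet Lie group $G$, whose classifying space is the identity component of $E_n$, a smooth homomorphism $\oplus\colon G\times G\to G$, and a natural closed form $\ch(\nabla)\in\Omega^n(M;V)$ for each gauge field $(P,\nabla)$, such that
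\[
\ch(\nabla\oplus\nabla')=\ch(\nabla)+\ch(\nabla').
\]
For all manifolds $M$ there is a natural bijection
\[
\Psi\colon\{\text{gauge fields on }M\}/\text{equivalence}\longrightarrow\hat E^n(M)_0
\]
that takes $\oplus$ to addition. The class $\Psi(P,\nabla)$ refines $[P]$ and has curvature $\ch(\nabla)$.

If $E^{n-i}(\pt)$ is torsion for all odd $i>0$, there are no Higgs fields, and $\ch$ is the Chern-Weil form of an invariant power series on the Lie algebra of $G$.
\end{theorem}

The last hypothesis is necessary, because Chern-Weil forms have even degree. It holds for even $n$ when $E$ is $H\Z$, $K$, $KO$, $MU$, $M\mathrm{Spin}$, $\mathrm{tmf}$ or stable cohomotopy. For example, we obtain a Lie group $G\simeq K(\Z,3)$ with an invariant quadratic form such that $\hat H^4(M;\Z)$ consists of the $G$-connections modulo Chern-Simons equivalence. The $E_8$-model of these classes \cite{DFM} is confined to small dimensions and carries an extra $3$-form.

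\smallskip
Milnor \cite{Mi} realized loop spaces by topological groups, and Gajer \cite{Ga} described ordinary differential cohomology by bundles for differentiable groups. These groups are not manifolds. Among Lie groups one has $PU(\ell^2)\simeq K(\Z,2)$, from which Nikolaus, Sachse and Wockel \cite{NSW} obtain a Fr\'echet model of the String group. We know of no earlier Lie group of type $K(\Z,3)$. The prototypes of Theorem~\ref{thm:diff} are the theorem of Simons and Sullivan \cite{SS} for $\hat K^0$ and its counterpart with Higgs fields for $\hat K^{-1}$ \cite{HMSV}. The geometric models for differential bordism \cite{BSSW} include a differential form in each cycle.

Several ingredients are borrowed. Groups of paths with boundary conditions appear in \cite{Te}, the parametrization of a path group by logarithmic derivatives in \cite[1.14]{DK}, and bounded diffeomorphisms of Banach spaces in \cite{Wa}. Factors of type $\mathrm{II}_1$ supply real coefficients, as in \cite{AAS}. The last steps of Section~\ref{sec:appl} follow \cite{SS}.

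Our groups are built from the classifying spaces, so for $\mathrm{tmf}$ they do not give a field-theoretic description. The sum $\oplus$ is asserted to be associative and commutative only up to equivalence. We do not know whether $G$ can be a Banach Lie group.

\section{Theory of Path Groups}\label{sec:path}

Manifolds $M$ are finite-dimensional and second countable. For regular Lie groups and their principal bundles we refer to \cite[Chapter~VIII]{KM}.

A family of smooth maps $f_j\colon Y\times S_j\to F_j$, with $Y$ open in a Hilbert space, $S_j$ compact manifolds and $F_j$ Banach spaces, is called \emph{tame} if each point of $Y$ has a neighbourhood $O$, independent of $j$, such that every derivative of $f_j$ is bounded on $O\times S_j$. We write $\cB(Y,F)$ for the Fr\'echet space of smooth maps all of whose derivatives, including the zeroth, are bounded on the whole of $Y$.

\begin{definition}
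A \emph{domain} $(U,p)$ consists of a connected open subset $U$ of a real Hilbert space $H$, a base-point $x_0\in U$, and a countable, possibly empty, tame family of projections
\[
p_j\colon U\times S_j\longrightarrow\cM_j .
\]
Here $\cM_j$ is a real or complex unital $C^*$-algebra and $S_j$ is a point or a circle. We also fix projections $e_j\in\cM_j$ and smooth maps $w_j\colon S_j\to\cM_j$ with $w_j^*w_j=e_j$ and $w_jw_j^*=p_j(x_0,\cdot)$.
\end{definition}

Let $\Gamma_j$ be the unitary group of $e_j\cM_je_j$. The elements $w$ with $w^*w=e_j$ and $ww^*=p_j(x,\theta)$ form a principal $\Gamma_j$-bundle $Q_j\to U\times S_j$. It has the connection form $w^*dw$. We denote the family of these connections by $\nabla^p$. The variable $\theta\in S_j$ will usually be suppressed.

Consider the pairs $(\varphi,u)$, where $\varphi$ is a diffeomorphism of $H$ with $\varphi^{\pm1}-\id\in\cB(H,H)$, and $u$ is a family of unitary-valued maps $u_j\in\cB(H\times S_j,\cM_j)$. They form a group under
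\[
(\varphi,u)(\varphi',u')=\big(\varphi\varphi',(u\circ\varphi')u'\big).
\]
A family of pairs is \emph{smooth} if $\varphi^{\pm1}-\id$ and the $u_j$ depend smoothly on the parameters in these Fr\'echet spaces. A smooth path has the \emph{logarithmic derivative}
\[
(v,\xi)=\big(\dot\varphi\circ\varphi^{-1},(\dot uu^*)\circ\varphi^{-1}\big),
\]
which takes values in the Fr\'echet space $\mathfrak a=\cB(H,H)\times\prod_j\cB(H\times S_j,\cM_j^{\mathrm{skew}})$.

\begin{definition}
Let $D$ be the group of pairs with $\varphi(U)=U$ and $p_j\circ\varphi=u_jp_ju_j^*$ on $U$. The \emph{path group} $K$ consists of the smooth paths $k\colon[0,1]\to D$ with $k(0)=1$, multiplied pointwise. Let $\fd\subset\mathfrak a$ be the set of those $(v,\xi)$ for which the flow of $v$ preserves $U$ and $dp_j(v)=[\xi_j,p_j]$ on $U$.
\end{definition}

The boundary of $U$ is arbitrary, and we do not claim that $D$ is a manifold. Its path group always is. The following is proven in Appendix~\ref{app}.

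\begin{proposition}\label{prop:K}
The set $\fd$ is a closed linear subspace of $\mathfrak a$, and the logarithmic derivative is a bijection $K\to C^\infty([0,1],\fd)$. With this global chart, $K$ is a regular Fr\'echet Lie group. Its smooth curves are the smooth two-parameter families.
\end{proposition}

The group $K$ acts on $U$ through the endpoint $k(1)=(\varphi,u)$. Put $\pi(k)=\varphi(x_0)$, and let $G=\pi^{-1}(x_0)$ be the stabilizer of $x_0$.

\begin{proposition}\label{prop:G}
The group $G$ is a regular Fr\'echet Lie group, and $\pi\colon K\to U$ is a smooth universal principal $G$-bundle. Every smooth principal $G$-bundle $P\to M$ has a smooth equivariant map to $K$, unique up to smooth equivariant homotopy. Isomorphism classes of such bundles correspond to $[M,U]$.
\end{proposition}

\begin{proof}
For $x\in U$ choose a radial bump function $\beta$, equal to $1$ near $x$ and supported in a ball in $U$ on which all derivatives of all $p_j$ are bounded. For $y\in H$ let $T_x(y)=(v,\xi)$ be given by
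\[
v=\beta y,\qquad \xi_j=[dp_j(v),p_j].
\]
Differentiating $p_j^2=p_j$ gives $[\xi_j,p_j]=dp_j(v)$. Hence $T_x\colon H\to\fd$ is a continuous linear map. For small $y$, the path with constant logarithmic derivative $T_x(y)$ moves $x$ to $x+y$. So the orbits are open, the action is transitive, and $\pi$ has smooth local sections.

The derivative $d\pi_1$ has the right inverse $T_{x_0}$, which splits the chart as $\fg\oplus H$ with $\fg=\ker d\pi_1$. The implicit function theorem holds for equations in a Banach space that depend smoothly on a parameter in a locally convex space \cite{Gl}. Therefore $G$ is, near $1$, the graph of a smooth map from $\fg$ to $H$. It is thus a Lie subgroup, and the local sections make $\pi$ a principal bundle. If a curve in $K$ starts at $1$ and has right logarithmic derivative in $\fg$, then its image under $\pi$ is an integral curve of a time-dependent vector field vanishing at $x_0$. The curve therefore stays in $G$, so $G$ is regular.

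Since $K$ is contractible and $U$ is metrizable, the bundle is universal \cite{Do}. Equivariant maps $P\to K$ are sections of a bundle over $M$ whose fibre is diffeomorphic to a Fr\'echet space. In a local trivialization, two sections can be interpolated with a cut-off function. By induction over a locally finite cover, any germ of a smooth section along a closed set extends to $M$. This gives existence and, on $M\times\R$, uniqueness up to homotopy. Conversely, smoothly homotopic maps pull back isomorphic bundles by parallel transport, which exists for regular groups \cite[39.1]{KM}.
\end{proof}

For $k(1)=(\varphi,u)$ put $W_j(k)=u_j(x_0)w_j$. This is a section of $Q_j$ over $\{\pi(k)\}\times S_j$. We get smooth homomorphisms
\begin{equation}\label{eq:rho}
\rho_j\colon G\to C^\infty(S_j,\Gamma_j),\qquad \rho_j(g)=w_j^*W_j(g),\qquad W_j(kg)=W_j(k)\rho_j(g).
\end{equation}
A $G$-bundle $P\to M$ thus has associated $\Gamma_j$-bundles
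\[
P_j=P\times_G(S_j\times\Gamma_j)\longrightarrow M\times S_j .
\]
If $P\to K$ is an equivariant map covering $f\colon M\to U$, then $W_j$ identifies $P_j$ with $f^*Q_j$.

\begin{lemma}\label{lem:lift}
For each $j$ and each $\zeta$ in the Lie algebra of $\Gamma_j$ there is $\tilde\zeta\in\fg$ with $d\rho_j(\tilde\zeta)=\zeta$ and $d\rho_l(\tilde\zeta)=0$ for $l\neq j$.
\end{lemma}

\begin{proof}
With $\beta$ a bump function at $x_0$ as above, take $v=0$, $\xi_j=\beta\,p_jw_j\zeta w_j^*p_j$, and $\xi_l=0$ otherwise. Since $\xi_j$ commutes with $p_j$, the paths $s\mapsto(\id,\exp(st\xi))$ form a one-parameter subgroup of $G$. Its image under $\rho_j$ is $\exp(t\zeta)$, and its other images are trivial.
\end{proof}

\section{The Self-Similar Thickening of a Space}\label{sec:thick}

A map $U\times U\to U$ does not induce a homomorphism of path groups. To obtain one, we shall choose $U$ so that it has an end of the form $U\times U\times[2,\infty)\times H'$.

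\begin{lemma}\label{lem:open}
Every CW complex is homotopy equivalent to an open subset $X$ of a Hilbert space $H'$. If the complex is countable, $H'$ may be taken separable. There is then a tame map $q\colon X\to X$, homotopic to the identity, which locally takes values in compact finite-dimensional subsets of $X$.
\end{lemma}

\begin{proof}
Replace the complex by a simplicial complex whose vertices lie in an infinite set $I$. For each simplex $\sigma$, the set
\[
O_\sigma=\Big\{x\in\ell^2(I) : \min_{i\in\sigma}x_i>\sup_{i\notin\sigma}|x_i|\Big\}
\]
is open and convex. Finitely many of these sets meet precisely when the simplices form a chain. By the nerve theorem, $X=\bigcup O_\sigma$ has the required homotopy type.

In the separable case, cover $X$ by countably many balls $B(x_i,\delta_i/2)$ with $B(x_i,2\delta_i)\subset X$. Let $\beta_i$ be a radial bump function equal to $1$ on $B(x_i,\delta_i/2)$ and supported in $B(x_i,\delta_i)$. The functions $\psi_i=\beta_i\prod_{l<i}(1-\beta_l)$ form a locally finite partition of unity. Put $q=\sum\psi_ix_i$. Both $x$ and $q(x)$ lie in the largest of the balls $B(x_i,2\delta_i)$ with $\psi_i(x)\neq0$, so the linear homotopy stays in $X$.
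\end{proof}

Any family of smooth maps on $X$ or $X\times X$ becomes tame after composition with $q$ or $q\times q$. Partitions of unity also allow us to smooth continuous maps and homotopies whose target is a smooth neighbourhood retract in a Banach space.

Let $X\subset H'$ be connected and open, with $H'$ separable, and let $\alpha\colon X\times X\to X$ be tame. Fix an isomorphism of separable Hilbert spaces
\[
H\cong H\times H\times\R\times H',
\]
and write points of $H$ as $(x,y,t,z)$. Fix also a smooth non-decreasing function $\chi$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$.

\begin{proposition}\label{prop:U}
There are an open set $U\subset H$ and a tame homotopy equivalence $r\colon U\to X$ with
\[
U\cap\{t\geq2\}=U\times U\times[2,\infty)\times H',\qquad r(x,y,t,z)=\alpha(rx,ry)\quad\text{for }t\geq2 .
\]
\end{proposition}

\begin{proof}
Put $\lambda(t)=1-\chi(t-1)$ and $\epsilon(c)=\min\{1,\operatorname{dist}(c,H'\setminus X)\}$. Given an open set $Y\subset H$ and a tame map $r\colon Y\to X$, abbreviate $c=\alpha(rx,ry)$ and define open sets
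\begin{align*}
Z_0&=\{(x,y,t,z): t<1,\ z\in X\},\\
Z_1(Y)&=\{(x,y,t,z): x,y\in Y,\ \lambda(t)|z-c|<\epsilon(c)\}.
\end{align*}
The formulas $z$ on $Z_0$ and $c+\lambda(t)(z-c)$ on $Z_1(Y)$ agree on the intersection. They define a tame map $Z_0\cup Z_1(Y)\to X$.

Start with $U^0=\emptyset$ and put $U^{m+1}=Z_0\cup Z_1(U^m)$. By induction the sets increase and the maps extend each other. Their union $(U,r)$ satisfies $U=Z_0\cup Z_1(U)$, which gives the stated form for $t\geq2$.

Both $Z_1(U)$ and $Z_0\cap Z_1(U)=Z_1(U)\cap\{t<1\}$ deformation retract onto $\{t=0,\ z=c\}$, by moving first $z$ and then $t$. A union of two open sets is a homotopy pushout, so $Z_0\subset U$ is a homotopy equivalence. So is $r|_{Z_0}$, and hence so is $r$.
\end{proof}

Define $\mu\colon U\times U\to U$ by $\mu(x,y)=(x,y,5,0)$. Then $r\mu=\alpha(r\times r)$.

\begin{proposition}\label{prop:sum}
Let $(U,p)$ be a domain with $U$ as above. Suppose that each $\cM_j$ has a bounded bilinear map $\otimes\colon\cM_j\times\cM_j\to\cM_j$ which preserves units, products and adjoints, that $e_j\otimes e_j=e_j$, and that
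\begin{equation}\label{eq:pprod}
p_j(x,y,t,z)=p_j(x)\otimes p_j(y)\qquad\text{for }t\geq4 .
\end{equation}
Then there are a smooth homomorphism $\oplus\colon G\times G\to G$, a smooth $\oplus$-equivariant map $\tilde\mu\colon K\times K\to K$ covering $\mu$, and elements $\gamma_j\in C^\infty(S_j,\Gamma_j)$ with
\begin{equation}\label{eq:frames}
\begin{aligned}
W_j(\tilde\mu(k,k'))&=\big(W_j(k)\otimes W_j(k')\big)\gamma_j,\\
\rho_j(g\oplus g')&=\gamma_j^{-1}\big(\rho_j(g)\otimes\rho_j(g')\big)\gamma_j .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We use the path parameter to switch off the product action along the end. For $k=(\varphi_s,u_s)$ and $k'=(\varphi'_s,u'_s)$, let $\sigma(k,k')(s)$ be the pair of maps
\[
(x,y,t,z)\mapsto(\varphi_\tau x,\varphi'_\tau y,t,z),\qquad
(x,y,t,z)\mapsto u_\tau(x)\otimes u'_\tau(y),\qquad \tau=s\chi(t-4).
\]
This is a smooth path of pairs, and it is the identity for $t\leq4$. For $t\geq4$ it preserves $U$ by Proposition~\ref{prop:U} and $p$ by \eqref{eq:pprod}. The coordinate $t$ is not moved, so $\sigma\colon K\times K\to K$ is a homomorphism. It is smooth because it preserves smooth families.

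Choose $k_*\in K$ with $\pi(k_*)=\mu(x_0,x_0)$ and put
\[
g\oplus g'=k_*^{-1}\sigma(g,g')k_*,\qquad\tilde\mu(k,k')=\sigma(k,k')k_* .
\]
Then $\pi\tilde\mu=\mu(\pi\times\pi)$ and $\tilde\mu(kg,k'g')=\tilde\mu(k,k')(g\oplus g')$. Define $\gamma_j$ by $W_j(k_*)=(w_j\otimes w_j)\gamma_j$. The first identity in \eqref{eq:frames} follows from the group law for pairs. The second follows from the first and \eqref{eq:rho}.
\end{proof}

\section{The Chern-Dold Form of a Gauge Field}

\subsection{A Grassmannian for Real Cohomology}

Let $\cR$ be the hyperfinite factor of type $\mathrm{II}_1$, with normalized trace $\operatorname{tr}$ and unitary group $\Gamma$. Put $\cM=\cR\mathbin{\bar\otimes}B(\ell^2)$ and $e=1\otimes e_{11}$, so that $e\cM e=\cR$. All these carry the norm topology. Isomorphisms $\cR\mathbin{\bar\otimes}\cR\cong\cR$ and $\ell^2\otimes\ell^2\cong\ell^2$ give a map $\otimes\colon\cM\times\cM\to\cM$ as in Proposition~\ref{prop:sum}.

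Define real invariant polynomials $\kappa_k$ of degree $k$ on the Lie algebra of $\Gamma$ by
\[
\sum_{k\geq1}\kappa_k(\zeta)=\log\operatorname{tr}\exp(i\zeta/2\pi).
\]
The trace is multiplicative on tensor products, so
\begin{equation}\label{eq:kappa}
\kappa_k(\zeta\otimes1+1\otimes\zeta')=\kappa_k(\zeta)+\kappa_k(\zeta').
\end{equation}
Let $\Gr$ be the space of projections of trace $1$ in $\cM$. Functional calculus makes it a smooth neighbourhood retract in the self-adjoint part of $\cM$. For a smooth map $p$ into $\Gr$, let $\kappa_k(p)$ be the Chern-Weil form of $\nabla^p$.

\begin{lemma}\label{lem:Gr}
Let $Y$ be the product of a closed manifold and an open subset of a separable Hilbert space.
\begin{enumerate}
\item The forms $\kappa_k$ give a bijection from smooth homotopy classes of maps $Y\to\Gr$ to $\prod_{k\geq1}H^{2k}(Y;\R)$.
\item For every smooth $p\colon Y\to\Gr$, each element of $\prod_{k\geq1}H^{2k-1}(Y;\R)$ is represented by $\big(\int_0^1\kappa_k(p_s)\big)_k$ for a smooth homotopy $p_s$ from $p$ to itself.
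\end{enumerate}
\end{lemma}

\begin{proof}
The unitary group of $\cM$ acts transitively on $\Gr$, with local sections. The stabilizer of $e$ is the product of $\Gamma$ and the unitary group of $(1-e)\cM(1-e)\cong\cM$. The unitary group of $\cM$ is contractible \cite{Br}, so $\Gr$ is connected and $\pi_i\Gr\cong\pi_{i-1}\Gamma$.

By \cite{Sch}, the homotopy groups of $\Gamma$ agree with those of the stable unitary group of $\cR$. By Bott periodicity, $\pi_i\Gr$ is therefore $K_1(\cR)=0$ for odd $i$ and $K_0(\cR)\cong\R$ for even $i>0$. On the product of the Bott class of $S^{2k}$ with a projection $e'\in\cR$, the integral of $\kappa_k$ is $\pm\operatorname{tr}(e')$. Hence the classes $\kappa_k$ define a weak equivalence $\Gr\to\prod_kK(\R,2k)$, which proves (i).

For (ii), apply (i) to $S^1\times Y$. This gives a loop with the required integrals, based at a map homotopic to $p$. Conjugating the loop by that homotopy does not change the integrals.
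\end{proof}

\subsection{Proof of Theorem~\ref{thm:groups}}\label{ssec:proof1}

The first assertion follows from Lemma~\ref{lem:open} and Proposition~\ref{prop:G}, with no projections.

For (ii), take $U=X$ and let all $S_j$ be points. Classify the vector bundle by a map to the projections of rank $r$ on a real Hilbert space. Represent each given class as $\kappa_k(p_j)$ by Lemma~\ref{lem:Gr}. After composition with $q$ we have a domain. Since $P_j\cong f^*Q_j$, the representations $\rho_j$ and the polynomials $\kappa_k\circ d\rho_j$ are as required.

For a single map $X\times X\to X$, part (i) follows from Propositions~\ref{prop:U} and~\ref{prop:sum}, again with no projections. In general, make all maps $\alpha_\nu\colon X_a\times X_b\to X_i$ tame. Write $H\cong H'\oplus\bigoplus_\nu(H\oplus H\oplus\R)$, with coordinates $z$ and $(x_\nu,y_\nu,t_\nu)$, and construct all $U_i$ by one induction:
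\[
U_i^{m+1}=Z_0\cup\bigcup_\nu Z_\nu .
\]
Here $\nu$ runs over the maps with target $X_i$, and $Z_0=\{z\in X_i,\ \sup_\nu t_\nu<1\}$. The set $Z_\nu$ is defined like $Z_1$ in the variables $x_\nu\in U_a^m$, $y_\nu\in U_b^m$, $t_\nu$, $z$, with the further condition $\sup_{\nu'\neq\nu}t_{\nu'}<1$. Distinct sets $Z_\nu$ meet only inside $Z_0$, and each inclusion $Z_0\cap Z_\nu\subset Z_\nu$ is a homotopy equivalence. Attaching them one at a time shows that $U_i\simeq X_i$. Where $t_\nu\geq2$, the set $U_i$ is the product of $U_a\times U_b$ with a set in the remaining coordinates. So the proof of Proposition~\ref{prop:sum} applies to each $\nu$.\qed

\subsection{Fundamental Projections}

From now on $E$ and $n$ are as in Theorem~\ref{thm:diff}. Cochains on manifolds are evaluated on smooth simplices, so that forms are cochains. We write $\equiv$ for equality modulo coboundaries. Signs are fixed by $\delta\int_0^1c=c|_1-c|_0$ for a cocycle $c$ on a cylinder.

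Let $\iota_n\in Z^n(E_n;V)$ be a fundamental cocycle and $\alpha_n$ the loop sum on $E_n$. Upmeier \cite[Section~5]{Up} constructs a cochain $A_n\in C^{n-1}(E_n\times E_n;V)$ with $\delta A_n=\pr_1^*\iota_n+\pr_2^*\iota_n-\alpha_n^*\iota_n$. The identity component of $E_n$ has the homotopy type of a countable complex. Choose an equivalence $\varepsilon$ to it from an open set $X\subset H'$, a map $\alpha=\alpha'(q\times q)$ with $\alpha'$ smooth, and a homotopy $C$ from $\alpha_n(\varepsilon\times\varepsilon)$ to $\varepsilon\alpha$. Then
\begin{equation}\label{eq:A}
\iota=\varepsilon^*\iota_n,\qquad A=(\varepsilon\times\varepsilon)^*A_n-\int_0^1C^*\iota_n
\end{equation}
satisfy $\delta A=\pr_1^*\iota+\pr_2^*\iota-\alpha^*\iota$.

Choose a homogeneous basis $\sv_j\in V^{n-d_j}$ of $\bigoplus_{d\geq1}V^{n-d}$. Let $S_j$ be a point if $d_j$ is even and a circle otherwise, and write $d_j+\dim S_j=2k_j$. Put $\cM_j=\cM$ and $e_j=e$. For a family $\nabla=(\nabla_j)$ of connections on $\Gamma$-bundles over $Y\times S_j$, with curvatures $F_j$, define the closed form
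\begin{equation}\label{eq:ch}
\ch(\nabla)=\sum_j\Big(\int_{S_j}\kappa_{k_j}(F_j)\Big)\sv_j\ \in\ \Omega^n(Y;V).
\end{equation}
The sum is finite in each form degree. By \eqref{eq:kappa}, $\ch$ is additive for tensor products. We abbreviate $\ch(p)=\ch(\nabla^p)$. Since $\nabla^{p\otimes p'}$ is the tensor product connection, $\ch(p\otimes p')=\ch(p)+\ch(p')$.

\begin{proposition}\label{prop:fund}
Let $(U,r)$ be constructed from $\alpha$ by Proposition~\ref{prop:U}. There are a tame family $p_j\colon U\times S_j\to\Gr$ satisfying \eqref{eq:pprod} and a cochain $b\in C^{n-1}(U;V)$ with
\begin{equation}\label{eq:b}
\delta b=\ch(p)-r^*\iota,\qquad \mu^*b\equiv\pr_1^*b+\pr_2^*b+(r\times r)^*A .
\end{equation}
\end{proposition}

\begin{proof}
We first solve the problem on $X$ up to homotopy. Write $[\iota]=\sum\iota_j\sv_j$. By Lemma~\ref{lem:Gr}\,(i) there are smooth maps $p'_j\colon X\times S_j\to\Gr$ whose class $\kappa_{k_j}$ is the product of $\iota_j$ with the orientation class of $S_j$, and whose other classes $\kappa_k$ vanish. Put $p^X=p'q$, and choose $b^X$ with $\delta b^X=\ch(p^X)-\iota$.

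The classes $\iota_j$ are primitive. By the same lemma there is a smooth homotopy from $p^X\alpha'$ to $p'\pr_1\otimes p'\pr_2$, stationary near its ends. Composing with $q\times q$ gives a tame homotopy $\ell$ from $p^X\alpha$ to $p^X\pr_1\otimes p^X\pr_2$. The two sides of
\begin{equation}\label{eq:ell}
\int_0^1\ch(\ell)\equiv\pr_1^*b^X+\pr_2^*b^X+A-\alpha^*b^X
\end{equation}
have the same coboundary. Their difference thus defines a class in
\[
H^{n-1}(X\times X;V)=\prod_jH^{d_j-1}(X\times X;\R)\,\sv_j .
\]
By Lemma~\ref{lem:Gr}\,(ii) we can cancel this class by inserting a loop into the homotopy before composing with $q\times q$. So we may assume \eqref{eq:ell}.

Next we define $p_s$ for $s\in[0,1]$ by induction over the sets $U^m$. Suppose it is defined and tame on $U^m$, and equals $p^Xr$ for $s$ near $0$. For $x,y\in U^m$ put
\[
L_\tau(x,y)=\begin{cases}\ell_\tau(rx,ry),&0\leq\tau\leq1,\\ p_{\tau-1}(x)\otimes p_{\tau-1}(y),&1\leq\tau\leq2.\end{cases}
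\]
This is stationary near $\tau=1$, hence smooth. On $U^{m+1}$ put
\[
p_s(x,y,t,z)=\begin{cases}p^X\big(r(x,y,t,z)\big),&t\leq3,\\ L_{2\chi(s)\chi(t-3)}(x,y),&t\geq2.\end{cases}
\]
For $2\leq t\leq3$ both lines equal $p^X\alpha(rx,ry)$. The result is tame, equals $p^Xr$ for $s$ near $0$, and by induction extends the previous stage. On the union $U$, the family $p=p_1$ satisfies \eqref{eq:pprod}.

Put $b=r^*b^X+\int_0^1\ch(p_s)$. The first identity in \eqref{eq:b} is immediate. The homotopy $p_s\mu$ is a reparametrization of $L$, so
\[
\mu^*b=(r\times r)^*\Big(\alpha^*b^X+\int_0^1\ch(\ell)\Big)+(\pr_1^*+\pr_2^*)\int_0^1\ch(p_s).
\]
The second identity now follows from \eqref{eq:ell}.
\end{proof}

Choose $x_0\in U$. The maps $w_j$ exist because $\Gamma$ is connected, so $(U,p)$ is a domain. Let $G$ and $\oplus$ be given by Propositions~\ref{prop:G} and~\ref{prop:sum}.

\begin{definition}\label{def:gauge}
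A \emph{gauge field} $(P,\nabla)$ on $M$ is a principal $G$-bundle with a connection, together with connections $\nabla_j$ on $P_j\to M\times S_j$ that agree with the induced ones in the directions of $M$. When $S_j$ is a circle, the remaining component of $\nabla_j$ is called a \emph{Higgs field}. The form $\ch(\nabla)$ is given by \eqref{eq:ch}.
\end{definition}

The gauge fields on a given bundle form a non-empty affine space. If all $d_j$ are even they are just the connections on $P$, and $\ch$ is the Chern-Weil form of $\sum_j(\kappa_{k_j}\circ d\rho_j)\sv_j$.

For two families of connections on the bundles $P_j$, let $\CS(\nabla,\nabla')$ be the integral of $\ch$ over the linear path between them. By Stokes' theorem, $d\,\CS(\nabla,\nabla')=\ch(\nabla')-\ch(\nabla)$, and any other path gives the same integral modulo exact forms. In particular
\[
\CS(\nabla,\nabla')+\CS(\nabla',\nabla'')\equiv\CS(\nabla,\nabla'').
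\]

The \emph{Whitney sum} $P\oplus P'$ is obtained from $P\times_MP'$ by extending the structure group along $\oplus$, and it inherits a connection. By \eqref{eq:frames}, the elements $\gamma_j$ identify $(P\oplus P')_j$ with $P_j\otimes P'_j$, which we equip with the tensor product connection. This defines $\nabla\oplus\nabla'$. By \eqref{eq:kappa}, both $\ch$ and $\CS$ are additive as forms.

\section{Application to Differential Cohomology}\label{sec:appl}

Elements of $\hat E^n(M)$ are represented by triples $(c,\omega,h)$, where $c\colon M\to E_n$ is continuous, $\omega\in\Omega^n(M;V)$ is closed, and $\delta h=\omega-c^*\iota_n$. The two ends of a triple on $M\times[0,1]$ are identified if its form is pulled back from $M$. We use the following facts from \cite{HS,Up,Up2}; see also \cite{BS}.

A class depends on $h$ only modulo coboundaries. For a homotopy $C$ from $c_0$ to $c_1$ one has $[c_0,\omega,h]=[c_1,\omega,h-\int_0^1C^*\iota_n]$. The group law is
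\[
[c,\omega,h]+[c',\omega',h']=[\alpha_n(c,c'),\,\omega+\omega',\,h+h'+(c,c')^*A_n].
\]
For maps into $X$ we omit $\varepsilon$ from the notation. By \eqref{eq:A}, the same law then holds with $\alpha$ and $A$ in place of $\alpha_n$ and $A_n$. Finally, the classes $a(\eta)=[\mathrm{const},d\eta,\eta]$ satisfy $[c,\omega,h]+a(\eta)=[c,\omega+d\eta,h+\eta]$, and there is an exact sequence
\begin{equation}\label{eq:exact}
E^{n-1}(M)\xrightarrow{\ \ch\ }\Omega^{n-1}(M;V)/\mathrm{im}(d)\xrightarrow{\ a\ }\hat E^n(M)\longrightarrow E^n(M)\longrightarrow0 .
\end{equation}

Given a gauge field $(P,\nabla)$, choose an equivariant map $P\to K$ covering $f\colon M\to U$. The bundles $P_j\cong f^*Q_j$ then also carry the connections $f^*\nabla^p$. By \eqref{eq:b}, we may define
\begin{equation}\label{eq:Psi}
\Psi(P,\nabla)=\big[\,rf,\ \ch(\nabla),\ \CS(f^*\nabla^p,\nabla)+f^*b\,\big]\in\hat E^n(M)_0 .
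\end{equation}

\begin{proposition}\label{prop:Psi}
The class \eqref{eq:Psi} is independent of the equivariant map and natural in $M$. It satisfies
\begin{align}
\Psi(P,\nabla')&=\Psi(P,\nabla)+a\big(\CS(\nabla,\nabla')\big),\label{eq:var}\\
\Psi(P\oplus P',\nabla\oplus\nabla')&=\Psi(P,\nabla)+\Psi(P',\nabla').\label{eq:add}
\end{align}
\end{proposition}

\begin{proof}
Two equivariant maps are joined by an equivariant homotopy. Applying \eqref{eq:Psi} to this homotopy and to the pullback of $(P,\nabla)$ gives a triple on $M\times[0,1]$ whose form is pulled back from $M$. This proves independence, and naturality follows. Equation \eqref{eq:var} is the additivity of $\CS$ along paths.

For \eqref{eq:add}, classify $P\oplus P'$ by means of $\tilde\mu$. The underlying map is $\mu(f,f')$, and $r\mu(f,f')=\alpha(rf,rf')$. By \eqref{eq:pprod} and \eqref{eq:frames}, the pullback of $\nabla^p$ along $\mu(f,f')$ is the tensor product of $f^*\nabla^p$ and $f'^*\nabla^p$. Hence the terms $\ch$ and $\CS$ in \eqref{eq:Psi} add. By \eqref{eq:b}, the remaining term is $f^*b+f'^*b+(rf,rf')^*A$ modulo coboundaries. This is the group law.
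\end{proof}

\begin{lemma}\label{lem:forms}
Every class $a(\eta)$ lies in the image of $\Psi$.
\end{lemma}

\begin{proof}
Let $\nabla^0$ be the trivial gauge field on the trivial bundle. It is pulled back from a point, so its class is $a(\eta_0)$ for a constant $\eta_0\in V^{n-1}$. Call a form a \emph{monomial} if it is zero or equals $f_0\,df_1\wedge\dots\wedge df_{d_j-1}\,\sv_j$ for some $j$ and some smooth functions $f_l$. We first realize $a(\eta_0+\eta)$ for a monomial $\eta$. By naturality we may assume that $M=\R^{d_j}$ and that the $f_l$ are the coordinates $y_l$.

Write $k=k_j$. If $S_j$ is a circle, let $dy_{2k-1}$ denote its volume form. On $M\times S_j$ put
\[
\vartheta=\sum_{l<k}y_{2l}\,dy_{2l+1},\qquad\text{so that}\quad(d\vartheta)^k=k!\,dy_0\wedge\dots\wedge dy_{2k-1}.
\]
Let $e'\in\cR$ be a projection of trace $t$, and put $\zeta=-2\pi ie'$. Then $\kappa_k(\zeta)$ is the coefficient of $x^k$ in $\log(1-t+te^x)$. This is $t/k!+O(t^2)$, so it is non-zero for small $t>0$.

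By Lemma~\ref{lem:lift} there is a gauge field $\nabla$ on the trivial bundle for which $\nabla_j$ has connection form $\vartheta\zeta$ and all other $\nabla_l$ are trivial. The form $\ch(\nabla)$ is a non-zero constant multiple of $d\eta$. After rescaling $y_0$, we may assume that $\CS(\nabla^0,\nabla)-\eta$ is closed. It is then exact if $d_j>1$. If $d_j=1$ it is zero, being a linear function of $y_0$. By \eqref{eq:var}, $\Psi(\nabla)=a(\eta_0+\eta)$.

Now embed $M$ in a Euclidean space. This shows that all elements of $\Omega^{n-1}(M;V)$ are sums of a fixed number $N\geq1$ of monomials. Write $\eta-N\eta_0$ in this way and take the Whitney sum of the corresponding gauge fields. By \eqref{eq:add}, its class is $a(\eta)$.
\end{proof}

\begin{lemma}\label{lem:gauge}
For each gauge field $(P,\nabla)$ and each $y\in E^{n-1}(M)$ there is an automorphism $g$ of $P$ such that $\CS(\nabla,g^*\nabla)$ represents $\ch(y)$.
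\end{lemma}

\begin{proof}
Write $P=f^*K$. Consider the sum, in $E^n(S^1\times M)$, of the pullback of $[rf]$ and the suspension of $y$. It has rank zero, so it is represented by a smooth map $F\colon S^1\times M\to U$, and we may assume that $F$ restricts to $f$. Extend $\nabla$ to a gauge field $\tilde\nabla$ on $F^*K$.

Parallel transport along the circle turns $\tilde\nabla$ into a path of gauge fields on $P$ from $\nabla$ to $g^*\nabla$, where $g$ is the holonomy. Therefore
\[
\CS(\nabla,g^*\nabla)\equiv\int_{S^1}\ch(\tilde\nabla).
\]
By \eqref{eq:b}, the form $\ch(\tilde\nabla)$ is cohomologous to $(rF)^*\iota$. Its integral thus represents $\ch(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diff}}

By Proposition~\ref{prop:Psi}, the map $\Psi$ is natural, additive and constant on equivalence classes. Its underlying class and curvature can be read off from \eqref{eq:Psi}.

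Let $\hat x\in\hat E^n(M)_0$. Its underlying class has the form $[rf]$ for a smooth map $f\colon M\to U$. For any gauge field $\nabla$ on $f^*K$, the difference $\hat x-\Psi(f^*K,\nabla)$ lies in the image of $a$. Lemma~\ref{lem:forms} and \eqref{eq:add} show that $\Psi$ is surjective.

Suppose that $\Psi(P,\nabla)=\Psi(P',\nabla')$. The classifying maps are homotopic, so we may assume $P=P'$. By \eqref{eq:var} and \eqref{eq:exact}, the form $\CS(\nabla,\nabla')$ represents $\ch(y)$ for some $y\in E^{n-1}(M)$. With $g$ as in Lemma~\ref{lem:gauge}, the form $\CS(g^*\nabla,\nabla')$ is exact. Hence $\Psi$ is injective.

Finally, if $E^{n-i}(\pt)$ is torsion for all odd $i>0$, then all $d_j$ are even. The last assertion was noted after Definition~\ref{def:gauge}.\qed

\appendix
\section{}\label{app}

A map from a finite-dimensional manifold $T$ to $\cB(H,F)$ is smooth precisely when its adjoint $T\times H\to F$ is smooth and has all derivatives bounded over compact subsets of $T$. This follows from Taylor's formula. By the chain rule, products and inverses of smooth families of pairs are therefore smooth. We also use that a map between open subsets of Fr\'echet spaces is smooth if it takes smooth curves to smooth curves \cite[Sections~4 and~12]{KM}.

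\begin{lemma}\label{lem:ode}
Every smooth path in $\mathfrak a$ is the logarithmic derivative of a unique smooth path of pairs starting at $1$. Smooth families of paths in $\mathfrak a$ give smooth families of pairs.
\end{lemma}

\begin{proof}
The equations are $\dot\varphi=v\circ\varphi$ and $\dot u_j=(\xi_j\circ\varphi)u_j$. The field $v$ is bounded and Lipschitz, and the second equation is linear. So the solutions exist for all times and are smooth in all variables. The maps $u_j$ are unitary because $\xi_j$ is skew, and $\varphi-\id$ is bounded.

Each derivative of $\varphi$ or $u_j$, with respect to the initial point and the parameters, satisfies a linear differential equation. Its coefficients and its inhomogeneous term are bounded, by induction on the order of the derivative. Gronwall's inequality then bounds the derivative uniformly on $H$. Time derivatives are bounded by the equations themselves. The same argument applies to $\varphi^{-1}$, which is the backward flow.
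\end{proof}

\subsection{Proof of Proposition~\ref{prop:K}}

Call $v\in\cB(H,H)$ \emph{tangent} if its flow preserves the closed set $Z=H\setminus U$. Note that a uniform limit of maps that send $Z$ into $Z$ again does so.

Let $\varphi_s$ be a smooth path of diffeomorphisms preserving $Z$, with logarithmic derivative $v_s$. Uniformly on $H$ we have
\[
(\varphi_{s+\epsilon}\varphi_s^{-1})^{\pm1}=\id\pm\epsilon v_s+O(\epsilon^2).
\]
By the convergence of Euler's method, the flow of $v_s$ at any time is a uniform limit of powers of these maps. So each $v_s$ is tangent. Applying this to the product of two flows shows that the tangent fields form a linear subspace. It is closed, because flows depend continuously on the field.

Conversely, suppose that each $v_s$ is tangent. The evolution between any two times, in either direction, is a uniform limit of products of flows of the fields $v_s$. Hence it preserves $Z$.

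For a path of pairs that preserves $U$ we have, on $U$,
\[
\frac{d}{ds}\big(u_j^*(p_j\circ\varphi)u_j\big)=u_j^*\big((dp_j(v)-[\xi_j,p_j])\circ\varphi\big)u_j .
\]
The equations $dp_j(v)=[\xi_j,p_j]$ are closed linear conditions. We conclude that $\fd$ is a closed subspace, and that a path starting at $1$ lies in $D$ if and only if its logarithmic derivative lies in $\fd$.

Lemma~\ref{lem:ode} now gives the bijection $K\to C^\infty([0,1],\fd)$ and identifies smooth curves with smooth two-parameter families. Multiplication and inversion preserve such families, so $K$ is a Lie group. Its Lie algebra consists of the smooth paths in $\fd$ that vanish at $s=0$, and the logarithmic derivative of a curve in $K$ is computed separately for each $s$. Applying Lemma~\ref{lem:ode} with $s$ as a parameter, we can integrate every smooth curve in the Lie algebra, and the result depends smoothly on further parameters. Hence $K$ is regular.\qed

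\end{document}
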